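\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\SW}{\mathrm{SW}}
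\newcommand{\Unit}{\mathrm{Unit}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\adj}{\mathrm{adj}}

\title{Coherence for adjunctions in a $4$-category via lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ara\'ujo's theorem that, in a strict $4$-category, sending a coherent adjunction to its left adjoint is a trivial fibration onto the space of left adjoints. We deduce it from an existence statement: coherent adjunctions lift along any functor which lifts equivalences. We prove this statement two cells at a time, with no computation beyond the interchange law. The same argument proves the conjectured description of coherent adjunctions in a strict $n$-category.
\end{abstract}

\section{Introduction}

In this paper, we give a short proof of Ara\'ujo's coherence theorem for adjunctions in a strict $4$-category \cite{adj4}. The theorem concerns a finite presentation $\Adj_{(4,1)}$, recalled in Section \ref{presentation}. It has two $1$-cells $l$ and $r$, a unit $u$ and a counit $c$. It also has two cusps $C_l$ and $C_r$, which are adjoint equivalences witnessing the snake equations, and one invertible swallowtail $\SW$ relating them. A functor $\Adj_{(4,1)}\to\CC$ is called a \textbf{coherent adjunction} in $\CC$.

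For the statement, write $\Map(\PP,\CC)$ for the $4$-groupoid of functors $\PP\to\CC$ and weakly invertible transfors between them. Let $\theta^{(1)}$ be the free $1$-morphism, and let $\Map^L(\theta^{(1)},\CC)\subset\Map(\theta^{(1)},\CC)$ be the full subgroupoid on the $1$-morphisms having a right adjoint in the homotopy $2$-category $\h_2(\CC)$.

\begin{theorem}[Main Theorem, \cite{adj4}]\label{intromain}
For every strict $4$-category $\CC$, restriction to $l$ is a trivial fibration of strict $4$-groupoids
\[E_l:\Map(\Adj_{(4,1)},\CC)\to\Map^L(\theta^{(1)},\CC).\]
\end{theorem}

The original proof starts from the $3$-categorical theorem of \cite{adj3}. It then shows that the fibres of a comparison map are nonempty and that their $\pi_0$, $\pi_1$, $\pi_2$ and $\pi_3$ are trivial. Each degree has its own string diagram argument, and a second swallowtail and butterfly relations are constructed beforehand.

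Our proof computes no homotopy groups. A $k$-morphism of $\Map(\Adj_{(4,1)},\CC)$ is itself a coherent adjunction in another $4$-category. All degrees are therefore instances of one existence statement (Lemma \ref{lifting}): if $p$ lifts equivalences, then a coherent adjunction lifts along $p$ as soon as its $1$-cell $l$ lifts to a left adjoint. To prove this, we lift $(r,u)$ using the uniqueness of adjoints in a $2$-category. Apart from strict inverses, the remaining cells come in pairs:
\[(c,C_r),\qquad (C_l^{-1},\SW),\]
and, for each cusp, (weak inverse, counit) and (unit, triangle relation). Each pair consists of an unknown $x$ and an equivalence $\Phi(x)\to y$, where $\Phi$ is a weak equivalence built from earlier cells. Such pairs always lift (Lemma \ref{solve}).

In Section \ref{more}, we read off the versions of the theorem in which more of the adjunction is fixed.

\begin{remark}
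We quote from \cite{folk} the folk model structure and the basic facts about equivalences, and from \cite{al} their compatibility with the Gray tensor product. None of these results mentions adjunctions. They replace the fibration theorem of \cite{fibrations}, which is an input to the original proof. From \cite{adj3}, \cite{adj4} and \cite{fibrations} we take only definitions.
\end{remark}

\subsection{Coherent $n$-categorical adjunctions}

It is conjectured in \cite[Section 6]{adj4} that a single swallowtail suffices in every dimension, provided that it and the cusps are adjoint equivalences in a recursive sense. Our argument does not depend on the dimension, and in Section \ref{ncat} we prove this conjecture for strict $n$-categories. We make no claim about weak or semistrict ones.

\subsection{Related work}

The swallowtail relations go back to Verity \cite{verity}; see also Gurski \cite{gurski}. Pstr\k{a}gowski \cite{piotr} showed that one of them implies the other. Bar and Vicary \cite{bv} showed how to arrange the butterfly relations in a quasistrict $4$-category.

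The overall strategy is borrowed from Riehl and Verity \cite[Section 4]{rv}. They prove a relative lifting theorem for homotopy coherent adjunctions in an $(\infty,2)$-category and obtain uniqueness by applying it to cotensors. Their free adjunction has infinitely many cells, and we do not use their theorem.

Cancelling coherence data in pairs is an idea from homotopy type theory. It is how one proves that being a half adjoint equivalence is a proposition \cite[Section 4.2]{hott}. Riehl and Shulman \cite[Section 11]{rs} use it for adjunctions between synthetic $\infty$-categories, with one coherence between the two triangle identities. The order in which we lift the cells is that of the subcomputads in \cite[Section 5]{adj4}.

Functors which lift equivalences are studied by Fujii, Hoshino and Maehara \cite{fhm}, who identify them with the folk fibrations and also treat half adjoint equivalences. Ara\'ujo points out in \cite{fibrations} that \cite{al} should give a short proof of the fibration theorem of that paper.

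\section{Background}

We fix notation and state the results which we quote.

\subsection{Strict $n$-categories}

All higher categories and functors are strict. We regard an $n$-category as an $\omega$-category with only identities above dimension $n$. An equation between $n$-morphisms is then the same as an $(n+1)$-morphism between them. For parallel $k$-morphisms $a,b$ of $\EE$, we write $\EE(a,b)$ for the hom $\omega$-category, whose objects are the $(k+1)$-morphisms $a\to b$.

Composition along $j$-morphisms is written $\circ_j$, with identities inserted when the dimensions differ. We write $\circ_0$ as juxtaposition, and $\circ$ for $\circ_{k-1}$ between two $k$-morphisms. The free $k$-morphism is $\theta^{(k)}$ and its boundary is $\partial\theta^{(k)}$. We identify a presentation with the $n$-category it presents.

\subsection{Equivalences}

A $k$-morphism $f:x\to y$ is an \textbf{equivalence} if there are $g:y\to x$ and equivalences $g\circ f\to\id_x$ and $f\circ g\to\id_y$. We then call $g$ a \textbf{weak inverse} and write $x\simeq y$. The definition is coinductive; in an $n$-category it stops at the $n$-morphisms, where the equivalences are the isomorphisms. The $2$-category $\h_2(\EE)$ is obtained by taking $2$-morphisms modulo $\simeq$. A functor is a \textbf{weak equivalence} if it is surjective up to $\simeq$ on objects and on the objects of every hom $\omega$-category.

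We use freely that $\simeq$ is a congruence and that functors preserve equivalences. Likewise, a morphism equivalent to an equivalence is an equivalence, and if two of $f$, $g$, $g\circ f$ are equivalences then so is the third. We also need the following standard facts, the second of which is the division lemma.

\begin{lemma}[{\cite[Section 4]{folk}}]\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item A weak equivalence reflects equivalences and the relation $\simeq$ between parallel morphisms. It induces weak equivalences on hom $\omega$-categories.
\item If $e:x\to y$ is an equivalence in $\EE$, then composition with $e$ gives weak equivalences $\EE(z,x)\to\EE(z,y)$ and $\EE(y,z)\to\EE(x,z)$, for every $z$ parallel to $x$.
\end{enumerate}
\end{lemma}

\subsection{Fibrations}

A \textbf{trivial fibration} is a functor with the right lifting property with respect to $\partial\theta^{(k)}\to\theta^{(k)}$ for all $k\geq0$.

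\begin{theorem}[{\cite{folk}; see also \cite[Section 1]{al}}]\label{model}\leavevmode
\begin{enumerate}[(a)]
\item These weak equivalences and trivial fibrations are those of a model structure on $\omega$-categories, the \textbf{folk model structure}, in which every object is fibrant.
\item Every $\omega$-category $\DD$ has a path object $\Gamma(\DD)$, with trivial fibrations $\pi_0,\pi_1:\Gamma(\DD)\to\DD$. Its objects are the $1$-equivalences $a:\pi_0a\to\pi_1a$ of $\DD$. A commutative square $b\circ f=g\circ a$ gives a $1$-morphism $a\to b$ with projections $f$ and $g$.
\end{enumerate}
\end{theorem}

In \cite{adj4}, a trivial fibration of $n$-groupoids means a weak equivalence with the right lifting property with respect to the source inclusions $\theta^{(k-1)}\to\theta^{(k)}$. These inclusions are cofibrations, so a trivial fibration in our sense between $n$-groupoids is one in that sense.

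\begin{definition}
A functor $p:\EE\to\B$ is an \textbf{equifibration} if, given an equivalence $\bar e$ in $\B$ and a lift of either its source or its target, there is an equivalence in $\EE$ over $\bar e$ with that source or target.
\end{definition}

An equifibration induces equifibrations $\EE(a,b)\to\B(pa,pb)$.

For $k\geq1$, factor the functor $\theta^{(k)}\to\theta^{(k-1)}$ which collapses the top cell as a cofibration $\theta^{(k)}\to J_k$ followed by a trivial fibration $J_k\to\theta^{(k-1)}$. Let $j_k$ be the image of the top cell in $J_k$. It is an equivalence by Lemma \ref{basic}(a). The source and target inclusions $\theta^{(k-1)}\to J_k$ are cofibrations and sections of a weak equivalence, so they are trivial cofibrations. The next lemma is known (compare \cite{fhm}); we include a proof.

\begin{lemma}\label{walking}
Every $k$-equivalence in an $\omega$-category $\CC$ is the image of $j_k$ under a functor $J_k\to\CC$. Hence every folk fibration is an equifibration.
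\end{lemma}

\begin{proof}
View the equivalence $e:x\to y$ as a $1$-morphism of the hom $\omega$-category $\DD$ containing $x$ and $y$ as objects, with $\DD=\CC$ if $k=1$. Let $T$ be the fibre of $\pi_0:\Gamma(\DD)\to\DD$ over $x$, so that $T\to\theta^{(0)}$ is a trivial fibration. The square $e\circ\id_x=e\circ\id_x$ gives a $1$-morphism $t:\id_x\to e$ of $T$ with $\pi_1t=e$.

Let $\Sigma T$ have two objects and $T$ as its only nontrivial hom. Then $\Sigma^{k-1}T\to\theta^{(k-1)}$ is a trivial fibration, so $t:\theta^{(k)}\to\Sigma^{k-1}T$ extends to $J_k$. Composing with the functor $\Sigma^{k-1}T\to\CC$ determined by $\pi_1$ proves the first claim. The second follows by lifting against the two trivial cofibrations $\theta^{(k-1)}\to J_k$.
\end{proof}

\subsection{Adjunctions}

Given $l:X\to Y$, $r:Y\to X$, $u:\id_X\to rl$ and $c:lr\to\id_Y$, the \textbf{snake composites} are
\[S_l=(cl)\circ_1(lu):l\to l,\qquad S_r=(rc)\circ_1(ur):r\to r.\]
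These data form an \textbf{adjunction} if $S_l\simeq\id_l$ and $S_r\simeq\id_r$, that is, if they form one in the homotopy $2$-category. We call $l$ a \textbf{left adjoint}, and $u$ a \textbf{unit}, if it is part of an adjunction.

\begin{lemma}\label{reflect}
Trivial fibrations reflect left adjoints, units and adjunctions.
\end{lemma}

\begin{proof}
Lift whichever of $r,u,c$ are missing, and apply Lemma \ref{basic}(a) to the snake composites.
\end{proof}

\subsection{Functor categories}

The Gray tensor product $\otimes$ of $\omega$-categories has two internal homs, the oplax one $[\A,\CC]$ and the lax one $\{K,\CC\}$. They are characterised by natural bijections between functors
\[K\to[\A,\CC],\qquad K\otimes\A\to\CC,\qquad \A\to\{K,\CC\}.\]
A $k$-morphism $\alpha$ of $K$ and an $m$-morphism $a$ of $\A$ give a $(k+m)$-morphism $\alpha\otimes a$ of $K\otimes\A$. For $K=[\A,\CC]$, its image in $\CC$ under evaluation is the \textbf{component} of $\alpha$ at $a$.

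\begin{theorem}[{\cite[Sections 4--6]{al}}]\label{gray}\leavevmode
\begin{enumerate}[(a)]
\item If $K\to L$ is a cofibration, then $\{L,\CC\}\to\{K,\CC\}$ is a folk fibration. If $K\to L$ is a trivial cofibration, it is a trivial fibration.
\item If $\CC$ is an $n$-category, then so are $[\A,\CC]$ and $\{K,\CC\}$.
\item If $\alpha$ or $a$ is an equivalence, then so is $\alpha\otimes a$.
\end{enumerate}
\end{theorem}

Part (a) is the adjoint form of the pushout-product axiom, as $\CC$ is fibrant.

The \textbf{core} of an $n$-category is its largest sub-$n$-groupoid. It consists of all objects and, inductively, all equivalences whose source and target are in the core. The transfors of \cite{fibrations} and \cite{adj4} form the subcategory $\Fun(\A,\CC)\subset[\A,\CC]$ on which the components at morphisms of positive dimension are equivalences, and $\Map(\A,\CC)$ is the core of $\Fun(\A,\CC)$. By Theorem \ref{gray}(c), the core of $[\A,\CC]$ already lies in $\Fun(\A,\CC)$. Therefore
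\begin{equation}\label{core}
\Map(\A,\CC)\text{ is the core of }[\A,\CC].
\end{equation}
The choice of oplax rather than lax transfors plays no role, since Theorem \ref{gray} also holds with the two homs exchanged.

\section{The presentation}\label{presentation}

We transcribe the string diagrams of \cite[Section 3]{adj4} into formulas. Interchangers are identities in a strict $4$-category, so they do not appear.

\begin{definition}\label{adjdef}
The presentation $\Adj_{(4,1)}$ has the following cells.
\begin{enumerate}[start=0,label={(\arabic*)}]
\item Objects $X$ and $Y$.
\item $1$-cells $l:X\to Y$ and $r:Y\to X$.
\item $2$-cells $u:\id_X\to rl$ and $c:lr\to\id_Y$.
\item $3$-cells $C_l:S_l\to\id_l$, $C_l^{-1}:\id_l\to S_l$, $C_r:S_r\to\id_r$ and $C_r^{-1}:\id_r\to S_r$.
\item $4$-cells $u_C:\id\to C^{-1}\circ C$ and $c_C:C\circ C^{-1}\to\id$ for $C\in\{C_l,C_r\}$, a $4$-cell
\[\SW:\big((C_r\,l)\circ_1u\big)\circ_2\big((r\,C_l^{-1})\circ_1u\big)\to\id_u,\]
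and, for each of these five, a $4$-cell in the opposite direction.
\item Ten relations making the opposite $4$-cells mutually inverse, and the two triangle relations
\[(c_C\circ_2C)\circ_3(C\circ_2u_C)=\id_C,\qquad C\in\{C_l,C_r\}.\]
\end{enumerate}
\end{definition}

The source of $\SW$ is well defined because the interchange law gives
\begin{equation}\label{swallow}
(rS_l)\circ_1u=(rcl)\circ_1(rlu)\circ_1u=(rcl)\circ_1(url)\circ_1u=(S_rl)\circ_1u.
\end{equation}
All generating $3$-cells and $4$-cells are equivalences. In particular $(l,r,u,c)$ is an adjunction, so $E_l$ takes values in $\Map^L(\theta^{(1)},\CC)$.

\section{Proof of the main Theorem}

We recall the statement to be proved.

\begin{theorem}[Main Theorem]\label{main}
For every strict $4$-category $\CC$, the map
\[E_l:\Map(\Adj_{(4,1)},\CC)\to\Map^L(\theta^{(1)},\CC)\]
is a trivial fibration.
\end{theorem}

We derive it from the following existence statement.

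\begin{lemma}\label{lifting}
Let $p:\EE\to\B$ be an equifibration of $4$-categories. A commutative square
\[\begin{tikzcd}
\theta^{(1)}\ar[r,"\lambda"]\ar[d,"l"'] & \EE\ar[d,"p"]\\
\Adj_{(4,1)}\ar[r,"\bar F"']\ar[ur,dashed] & \B
\end{tikzcd}\]
has a diagonal filler whenever $\lambda$ is a left adjoint in $\EE$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We check the right lifting property with respect to $\partial\theta^{(k)}\to\theta^{(k)}$. The case $k=0$ is Lemma \ref{lifting} with $\EE=\CC$ and $\B$ terminal.

Let $k\geq1$. We are given parallel $(k-1)$-morphisms $x,y$ of $\Map(\Adj_{(4,1)},\CC)$ and a $k$-morphism $e:E_lx\to E_ly$. As $e$ is an equivalence in $[\theta^{(1)},\CC]$, it extends to $J_k$ by Lemma \ref{walking}. This gives the lifting problem on the left, which transposes to the one on the right.
\[\begin{tikzcd}
\partial\theta^{(k)}\ar[r,"{(x,y)}"]\ar[d] & {[\Adj_{(4,1)},\CC]}\ar[d]\\
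J_k\ar[r,"e"']\ar[ur,dashed] & {[\theta^{(1)},\CC]}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\theta^{(1)}\ar[r,"\lambda"]\ar[d,"l"'] & {\{J_k,\CC\}}\ar[d,"p"]\\
\Adj_{(4,1)}\ar[r,"\bar F"']\ar[ur,dashed] & {\{\partial\theta^{(k)},\CC\}}
\end{tikzcd}\]
By Theorem \ref{gray} and Lemma \ref{walking}, $p$ is an equifibration of $4$-categories. Restriction to the source of $j_k$ is a trivial fibration $q:\{J_k,\CC\}\to\{\theta^{(k-1)},\CC\}$ which factors through $p$. Since $p(\lambda)=\bar F(l)$ is a left adjoint, so is $q(\lambda)$, and hence so is $\lambda$, by Lemma \ref{reflect}.

Lemma \ref{lifting} now fills the right square, and therefore the left one. The image of $j_k$ is an equivalence $x\to y$ over $e$. It lies in $\Map(\Adj_{(4,1)},\CC)$ by \eqref{core}.
\end{proof}

It remains to prove Lemma \ref{lifting}. Lemmas \ref{solve}--\ref{adjeq} below hold in any dimension.

\subsection{Solutions of equations lift}

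\begin{lemma}\label{solve}
Consider a commutative square
\[\begin{tikzcd}
\A\ar[r,"\Phi"]\ar[d,"p"'] & \A'\ar[d,"p"]\\
\B\ar[r,"\bar\Phi"'] & \B'
\end{tikzcd}\]
whose horizontal maps are weak equivalences and whose vertical maps are equifibrations. Let $y\in\A'$ and $\bar x\in\B$ be objects and let $\bar e:\bar\Phi(\bar x)\to p(y)$ be an equivalence. Then there are an object $x$ over $\bar x$ and an equivalence $e:\Phi(x)\to y$ over $\bar e$.
\end{lemma}

\begin{proof}
Choose an object $x_0\in\A$ and an equivalence $e_0:\Phi(x_0)\to y$, with weak inverse $e_0^{-1}$. Since $\bar\Phi$ is a weak equivalence, there is $\bar t:\bar x\to p(x_0)$ with $\bar\Phi(\bar t)\simeq p(e_0^{-1})\circ\bar e$, and $\bar t$ is an equivalence by Lemma \ref{basic}(a). Lift it to an equivalence $t:x\to x_0$. Then $e_1=e_0\circ\Phi(t):\Phi(x)\to y$ is an equivalence with $p(e_1)\simeq\bar e$. Lift an equivalence $p(e_1)\to\bar e$ to an equivalence $e_1\to e$.
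\end{proof}

The weak equivalences to which we apply this come from Lemma \ref{basic}(b) and from transposition along an adjunction.

\begin{lemma}\label{transpose}
Let $u:\id_X\to rl$ be a unit in $\EE$, and let $a:W\to X$ and $b:W\to Y$ be $1$-morphisms. Then
\[\tau:\EE(la,b)\to\EE(a,rb),\qquad\tau(\varphi)=(r\varphi)\circ_1(ua)\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Choose a counit $c$ and put $\sigma(\psi)=(cb)\circ_1(l\psi)$. For morphisms $\varphi$ and $\psi$ of any dimension, the interchange law gives
\begin{align*}
\sigma\tau(\varphi)&=(cb)\circ_1(lr\varphi)\circ_1(lua)=\varphi\circ_1(S_la),\\
\tau\sigma(\psi)&=(rcb)\circ_1(rl\psi)\circ_1(ua)=(S_rb)\circ_1\psi.
\end{align*}
The $2$-morphisms $S_la$ and $S_rb$ are equivalent to identities, so $\sigma\tau$ and $\tau\sigma$ are weak equivalences by Lemma \ref{basic}(b). The weak equivalences of a model category satisfy two out of six, so $\tau$ is one too.
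\end{proof}

\subsection{The adjunction, the cusps and the swallowtail lift}

Fix an equifibration $p:\EE\to\B$. In $\B$, fix morphisms $\bar l,\bar r,\bar u,\bar c$ and equivalences $\bar C_r,\bar C_l^{-1},\overline{\SW}$, with sources and targets as in Definition \ref{adjdef}. Thus $\bar u$ is a unit. The same symbols without bars denote lifts to $\EE$.

Whenever we apply Lemma \ref{solve}, the vertical maps are induced by $p$ on hom $\omega$-categories, and $\bar\Phi$ is given by the formula for $\Phi$ with bars added. So the square commutes, and $\bar\Phi$ is a weak equivalence for the same reason as $\Phi$.

\begin{lemma}\label{unit}
Given a left adjoint $l$ over $\bar l$, the pair $(\bar r,\bar u)$ lifts to $(r,u)$ with $u$ a unit.
\end{lemma}

\begin{proof}
Choose a unit $u_0:\id_X\to r_0l$ in $\EE$. By uniqueness of right adjoints in $\h_2(\B)$, there is an equivalence $\bar t:p(r_0)\to\bar r$ with $(\bar t\,\bar l)\circ_1p(u_0)\simeq\bar u$. Lift it to an equivalence $t:r_0\to r$. Then $u_1=(tl)\circ_1u_0$ is a unit, because $t$ is invertible in $\h_2(\EE)$, and $p(u_1)\simeq\bar u$. Lift an equivalence $p(u_1)\to\bar u$ to an equivalence $u_1\to u$.
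\end{proof}

\begin{lemma}\label{counit}
Given lifts $l,r,u$ with $u$ a unit, the pair $(\bar c,\bar C_r)$ lifts to $(c,C_r)$ with $C_r$ an equivalence.
\end{lemma}

\begin{proof}
Lemma \ref{transpose} with $a=r$ and $b=\id_Y$ says that
\[\Phi:\EE(lr,\id_Y)\to\EE(r,r),\qquad\Phi(\varphi)=(r\varphi)\circ_1(ur)\]
is a weak equivalence. It sends a candidate counit to its snake composite $S_r$. Apply Lemma \ref{solve} with $y=\id_r$ and $(\bar x,\bar e)=(\bar c,\bar C_r)$.
\end{proof}

\begin{lemma}\label{sw}
Given lifts $l,r,u,c,C_r$ with $u$ a unit and $C_r$ an equivalence, the pair $(\bar C_l^{-1},\overline{\SW})$ lifts to a pair of equivalences $(C_l^{-1},\SW)$.
\end{lemma}

\begin{proof}
Lemma \ref{transpose} with $a=\id_X$ and $b=l$ gives a weak equivalence $\tau:\EE(l,l)\to\EE(\id_X,rl)$, with $\tau(\varphi)=(r\varphi)\circ_1u$. We have $\tau(\id_l)=u$, and by \eqref{swallow} the $3$-morphism $\kappa=(C_r\,l)\circ_1u$ is an equivalence $\tau(S_l)\to u$. So
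\[\Phi:\EE(\id_l,S_l)\to\EE(u,u),\qquad\Phi(\gamma)=\kappa\circ_2\tau(\gamma)\]
is a weak equivalence, by both parts of Lemma \ref{basic}. It sends a candidate for $C_l^{-1}$ to the source of the swallowtail. Apply Lemma \ref{solve} with $y=\id_u$ and $(\bar x,\bar e)=(\bar C_l^{-1},\overline{\SW})$.

This gives $C_l^{-1}$ and an equivalence $\SW:\kappa\circ\tau(C_l^{-1})\to\id_u$. Hence $\tau(C_l^{-1})$ is an equivalence, and so is $C_l^{-1}$, by Lemma \ref{basic}(a).
\end{proof}

\subsection{Adjoint equivalences lift}

Consider $k$-morphisms $f:v\to w$ and $g:w\to v$, together with
\begin{equation}\label{half}
\eta:\id_v\to g\circ f,\qquad\varepsilon:f\circ g\to\id_w,\qquad
T:(\varepsilon\circ_{k-1}f)\circ_k(f\circ_{k-1}\eta)\to\id_f.
\end{equation}

\begin{lemma}\label{adjeq}
Let $p:\EE\to\B$ be an equifibration and let $(\bar f,\bar g,\bar\eta,\bar\varepsilon,\bar T)$ be equivalences in $\B$ of the shape \eqref{half}. An equivalence in $\EE$ over either $\bar f$ or $\bar g$ extends to a lift of the whole tuple consisting of equivalences.
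\end{lemma}

\begin{proof}
Passing to hom $\omega$-categories, we may assume $k=1$. If $f$ is given, apply Lemma \ref{solve} to $f(-):\EE(w,v)\to\EE(w,w)$, with $y=\id_w$, to lift $(\bar g,\bar\varepsilon)$. If $g$ is given, use $(-)g:\EE(v,w)\to\EE(w,w)$ instead, to lift $(\bar f,\bar\varepsilon)$. In both cases $fg\simeq\id_w$, so $f$ and $g$ are both equivalences. By Lemma \ref{basic},
\[\Phi:\EE(\id_v,gf)\to\EE(f,f),\qquad\Phi(\gamma)=(\varepsilon f)\circ_1(f\gamma)\]
is then a weak equivalence. Apply Lemma \ref{solve} with $y=\id_f$ to lift $(\bar\eta,\bar T)$. Since $(\varepsilon f)\circ_1(f\eta)\simeq\id_f$, the morphism $f\eta$ is an equivalence. So is $\eta$, because the weak equivalence $f(-)$ reflects equivalences.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lifting}]
Write the values of $\bar F$ with bars and put $l=\lambda$. Lemmas \ref{unit}, \ref{counit} and \ref{sw} provide $r,u,c$ and equivalences $C_r$, $C_l^{-1}$, $\SW$ over the corresponding cells of $\B$.

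Apply Lemma \ref{adjeq} to $(f,g,\eta,\varepsilon)=(C,C^{-1},u_C,c_C)$ for each cusp $C$, taking $\bar T$ to be the identity $5$-morphism given by the triangle relation in $\B$. For $C=C_r$ the given lift is $f$, and for $C=C_l$ it is $g$. The lift $T$ is a $5$-morphism of the $4$-category $\EE$, so the triangle relation holds in $\EE$.

Finally, the five $4$-morphisms $u_{C_l},c_{C_l},u_{C_r},c_{C_r},\SW$ are equivalences in a $4$-category, so they are invertible, and $p$ preserves their inverses. We have now lifted every generator of $\Adj_{(4,1)}$, and all the relations hold.
\end{proof}

\section{Other versions of the main theorem}\label{more}

The deduction of Theorem \ref{main} from Lemma \ref{lifting} used only three properties of left adjoints.

\begin{proposition}\label{formal}
Let $\PP\to\QQ$ be a functor of $n$-categories. Suppose that certain functors from $\PP$ to $n$-categories are called \textbf{good}, and that:
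\begin{enumerate}[(i)]
\item every functor which extends to $\QQ$ is good;
\item if $q$ is a trivial fibration of $n$-categories and $qG$ is good, then $G$ is good;
\item every commutative square from $\PP\to\QQ$ to an equifibration of $n$-categories whose top map is good has a diagonal filler.
\end{enumerate}
Then, for every $n$-category $\CC$, restriction is a trivial fibration from $\Map(\QQ,\CC)$ to the full subgroupoid of $\Map(\PP,\CC)$ on the good functors.
\end{proposition}

\begin{proof}
Replace $\theta^{(1)}\to\Adj_{(4,1)}$ by $\PP\to\QQ$ in the proof of Theorem \ref{main}. The composite $q\lambda$ extends to $\QQ$, so $\lambda$ is good by (i) and (ii). Condition (iii) replaces Lemma \ref{lifting}.
\end{proof}

Following \cite[Section 5]{adj4}, let $\Unit\subset\Cusp\subset\Sw$ be the subpresentations of $\Adj_{(4,1)}$ obtained from $\theta^{(1)}$ by successively adding $\{r,u\}$, $\{c,C_r\}$ and $\{C_l^{-1},\SW\}$. Call a functor out of one of them good if it sends $u$ to a unit, sends $(l,r,u,c)$ to an adjunction when $c$ is present, and sends the generating $3$-cells and $4$-cells to equivalences. Write $\Map^{\adj}$ for the full subgroupoid on the good functors.

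\begin{corollary}[{\cite[Section 5]{adj4}}]
For every strict $4$-category $\CC$, each of the following restriction maps is a trivial fibration:
\begin{multline*}
\Map(\Adj_{(4,1)},\CC)\to\Map^{\adj}(\Sw,\CC)\to\Map^{\adj}(\Cusp,\CC)\\
\to\Map^{\adj}(\Unit,\CC)\to\Map^L(\theta^{(1)},\CC).
\end{multline*}
\end{corollary}

\begin{proof}
Proposition \ref{formal} applies to the inclusions of $\Unit$, $\Cusp$ and $\Sw$ in $\Adj_{(4,1)}$. Condition (i) is clear, and (ii) follows from Lemmas \ref{basic}(a) and \ref{reflect}. For (iii), start the proof of Lemma \ref{lifting} at Lemma \ref{counit}, \ref{sw} or \ref{adjeq} respectively. Together with Theorem \ref{main}, this shows that the map from the first term to each later term is a trivial fibration.

Now if $f$ and $gf$ are trivial fibrations, then so is $g$. Indeed, given a lifting problem for $g$, lift the boundary along $f$, fill it using $gf$, and apply $f$.
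\end{proof}

\section{Coherence for $n$-categorical adjunctions}\label{ncat}

The following definitions are those of \cite[Section 6]{adj4}.

\begin{definition}
An \textbf{adjoint equivalence structure} on a $k$-morphism $f$ of an $n$-category is defined by descending induction on $k$. For $k>n$, where $f$ is an equation, it involves no data. For $k=n$ it is an inverse of $f$. For $k<n$ it is a tuple $(g,\eta,\varepsilon,T)$ as in \eqref{half}, with adjoint equivalence structures on $\eta$, $\varepsilon$ and $T$.

For $1\leq k\leq n$, let $\Eq_{(n,k)}$ be the presentation of a $k$-cell with such a structure. For $n\geq2$, let $\Adj_{(n,1)}$ be the presentation with the cells $X,Y,l,r,u,c,C_l^{-1},C_r,\SW$ of Definition \ref{adjdef} and an adjoint equivalence structure on each of the last three.
\end{definition}

Let $\Map^{\simeq}(\theta^{(k)},\CC)$ be the full subgroupoid of $\Map(\theta^{(k)},\CC)$ on the equivalences. The next theorem is the strict case of the two conjectures in \cite[Section 6]{adj4}.

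\begin{theorem}
For every strict $n$-category $\CC$, the restriction maps
\[\Map(\Eq_{(n,k)},\CC)\to\Map^{\simeq}(\theta^{(k)},\CC)\qquad\text{and}\qquad
\Map(\Adj_{(n,1)},\CC)\to\Map^L(\theta^{(1)},\CC)\]
are trivial fibrations, for $1\leq k\leq n$ and $n\geq2$ respectively.
\end{theorem}

\begin{proof}
We apply Proposition \ref{formal}, the good functors being the equivalences in the first case and the left adjoints in the second. By descending induction, every morphism in an adjoint equivalence structure is an equivalence, which gives (i). Condition (ii) is Lemma \ref{basic}(a) or Lemma \ref{reflect}.

For (iii), let $p$ be an equifibration of $n$-categories and let $f$ be a $k$-equivalence. We claim that every adjoint equivalence structure on $p(f)$ lifts to one on $f$. This is clear for $k\geq n$. For $k<n$, Lemma \ref{adjeq} lifts $g,\eta,\varepsilon,T$ to equivalences, and the structures on the last three lift by descending induction. This proves (iii) for $\Eq_{(n,k)}$.

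For $\Adj_{(n,1)}$, apply Lemmas \ref{unit}, \ref{counit} and \ref{sw}, and then apply the claim to $C_l^{-1}$, $C_r$ and $\SW$.
\end{proof}

\end{document}
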